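\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,margin=35mm]{geometry}

\newcommand{\smashp}{\mathbin{\#}}
\newcommand\A{{\mathscr A}}
\newcommand\HH{{\mathscr H}}
\newcommand\Z{{\mathbb Z}}
\newcommand{\Pf}{\mathcal P_{\!f}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\begin{document}
\title{Short proofs on extensive amenability of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartholdi introduced extensive amenability for modules over a cocommutative Hopf algebra. He showed that it implies amenability for nonzero modules, that it always holds over an amenable Hopf algebra, that it is inherited in both directions along short exact sequences, and that it generalizes the notion for group actions. We give short, self-contained proofs of these four theorems. They rest on one lemma, which says that the density filtration of a subspace of a tensor product is compatible with the diagonal action. The lemma follows from functoriality alone, with no flags of subcoalgebras and no extension of scalars, and coalgebraic rounding is obtained by applying it to the Hopf algebra $\Bbbk[x]$.
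\end{abstract}
\maketitle

Amenability of groups passes to subgroups, quotients and extensions, but amenability of actions is less well behaved. Juschenko, Matte Bon, Monod and de la Salle~\cite{JMMS} studied a stronger property of actions, \emph{extensive amenability}, which is stable under extensions. Bartholdi~\cite{Bext} recently found its linear counterpart, starting from the following notion. We fix an arbitrary field $\Bbbk$ and, as in~\cite{Bext}, call a vector space \emph{finite} if its dimension is.

\begin{defn*}[Elek~\cite{Elek}]
Let $V$ be a left module over an algebra, and let $F$ be a finite subspace of the algebra containing $1$. A finite subspace $E\le V$ is \emph{$(F,\epsilon)$-F\o lner} if
\[\dim FE<(1+\epsilon)\dim E;\]
this forces $E\neq0$. The module is \emph{amenable} if such an $E$ exists for every $F$ and every $\epsilon>0$. An algebra is \emph{amenable} if its left regular module is.
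\end{defn*}

From now on $\A$ is a cocommutative Hopf algebra. For an $\A$-module $M$, declaring the elements of $M$ primitive turns $\Sym(M)$ into a Hopf algebra on which $\A$ acts. The smash product $M\wr\A=\Sym(M)\smashp\A$, with the tensor product coalgebra structure, is again a cocommutative Hopf algebra, and $\Sym(M)$ is a module coalgebra over it by $(r\smashp a)s=r\,(as)$.

\begin{defn*}[Bartholdi~\cite{Bext}]
The $\A$-module $M$ is \emph{extensively amenable} if the $M\wr\A$-module $\Sym(M)$ is amenable.
\end{defn*}

We reprove the four main theorems of~\cite{Bext}, in their original generality.

\begin{mainthm}[= Theorem~\ref{thm:amen}]
An extensively amenable $\A$-module is either zero or amenable.
\end{mainthm}

\begin{mainthm}[= Theorem~\ref{thm:all}]
If $\A$ is amenable, then all $\A$-modules are extensively amenable.
\end{mainthm}

\begin{mainthm}[= Theorem~\ref{thm:exact}]
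Let $0\to M\to N\to P\to0$ be a short exact sequence of $\A$-modules. Then extensive amenability of $N$ is equivalent to that of both $M$ and $P$.
\end{mainthm}

\begin{mainthm}[= Theorem~\ref{thm:group}]
A $G$-set $X$ is extensively amenable precisely when the $\Bbbk[G]$-module $\Bbbk[X]$ is.
\end{mainthm}

The difficulty lies in two facts. The first, \emph{extraction}, says that F\o lner spaces in $U\otimes V$ yield F\o lner spaces in $V$. The second, \emph{rounding}, says that F\o lner spaces in a module coalgebra may be taken to be subcoalgebras. In the only earlier proof known to us they have separate proofs, \cite[Lemma~1.1]{Bext} and \cite[Theorem~1.1]{Bhopf}. Each extends the field until the testing coalgebra has a complete flag, argues by induction along the flag, and returns to the ground field. For rounding this requires a notion of semistability together with its behaviour under tensor amplification, base change and the Hopf action \cite[Lemmas~1.4--1.6 and Proposition~1.8]{Bhopf}.

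We keep the density filtration used in those proofs and replace the rest by two observations.
\begin{enumerate}
\item The diagonal action of a finite subcoalgebra $F$ differs from the action on $V$ alone by an invertible twist with coefficients in the commutative algebra $F^*$. The density filtration is functorial, hence stable under $F^*$, hence unchanged by the twist. This gives extraction.
\item A subspace of the form $\Delta(E)$ is annihilated by suitable diagonal actions of $\Bbbk[x]$. The first observation, applied to these actions, shows that its density filtration consists of subcoalgebras. This gives rounding.
\end{enumerate}
The four theorems then follow by direct computation. We do not need the normal-basis induction of~\cite{Bext}, the theorem on cleft extensions of~\cite{Bhopf}, the lamp-functor theorem of~\cite{JMMS}, or the structure of augmentation filtrations. Besides basic Hopf algebra calculus, we use only the fundamental theorem of coalgebras (a finite subspace of a coalgebra lies in a finite subcoalgebra \cite[Theorem~2.2.1]{Sweedler}) and, in Section~\ref{sec:groups}, a standard convexity argument for means. The variant for exterior algebras in \cite[\S5]{Bext} is not treated here.

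\subsection*{Credits}
The density filtration, its integral formula and the dimension count in Lemma~\ref{lem:density} are taken from~\cite{Bhopf,Bext}. The filtration is the Harder--Narasimhan filtration~\cite{HN,HdlP} of the Kronecker module $U^*\otimes E\to V$, and functoriality of such filtrations is classical. The twist is the usual one from the theory of Hopf modules. The statements of Lemma~\ref{lem:transfer} and its two corollaries are essentially Bartholdi's. So are the use of the universal derivation in Theorem~\ref{thm:amen}, and the coaction, the leading terms and the product F\o lner spaces in Theorems~\ref{thm:all} and~\ref{thm:exact}. What we believe to be new are observations (1) and (2), and the direct route to Theorem~\ref{thm:group}.

\section{One transfer lemma}
Let $U,V$ be vector spaces, let $E\le U\otimes V$ be finite, and let $t>0$. For finite $L\le V$ write
\[E[L]=E\cap(U\otimes L),\qquad \phi_E(L)=\dim E[L]-t\dim L.\]
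If $E\le U\otimes W$, then $E[L\cap W]=E[L]$, so $\phi_E(L\cap W)>\phi_E(L)$ unless $L\le W$. Since $W$ can be chosen finite, $\phi_E$ attains its maximum. Moreover, the maximizers lie in every $W$ with $E\le U\otimes W$. Let $E_t\le V$ be a maximizer of largest dimension. No module structure enters this definition.

\begin{lem}[Density filtration]\label{lem:density}
The space $E_t$ contains all maximizers of $\phi_E$, and so is well defined. Furthermore:
\begin{enumerate}
\item[(a)] if $\beta\colon V\to V'$ is linear and $\id\otimes\beta$ maps $E$ into a finite $E'\le U\otimes V'$, then $\beta(E_t)\le E'_t$;
\item[(b)] $\int_0^\infty\dim E_t\,dt=\dim E$.
\end{enumerate}
\end{lem}
\begin{proof}
In the situation of (a), let $L$ be any maximizer of $\phi_E$, and put
\[L'=E'_t,\qquad K=L\cap\beta^{-1}(L'),\qquad K'=L'+\beta(L).\]
Then $\beta$ induces an isomorphism $L/K\to K'/L'$, so $\id\otimes\beta$ induces an injection $E[L]/E[K]\to E'[K']/E'[L']$. Therefore
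\[\phi_{E'}(K')-\phi_{E'}(L')\ge\phi_E(L)-\phi_E(K)\ge0.\]
Thus $K'$ is a maximizer containing $L'$, so $K'=L'$ and $\beta(L)\le E'_t$. This proves (a), and the case $\beta=\id$, $E'=E$ is the first assertion.

For (b), choose a finite $W$ with $E\le U\otimes W$. The function
\[t\mapsto\max_{L\le W}\bigl(\dim E[L]-t\dim L\bigr)\]
is the maximum of finitely many affine functions. It equals $\dim E$ at $t=0$, vanishes for large $t$, and has slope $-\dim E_t$ away from its breakpoints.
\end{proof}

In the rest of this section $\HH$ is a cocommutative Hopf algebra with antipode $S$. Tensor products of modules always carry the diagonal action.

\begin{lem}[Transfer]\label{lem:transfer}
Let $U,V$ be $\HH$-modules, let $F\le\HH$ be a finite subcoalgebra, and let $E\le U\otimes V$ be finite. Then $F\,E_t\le(FE)_t$ for all $t>0$.
\end{lem}
\begin{proof}
Each $\xi\in F^*$ gives an operator $\hat\xi(v\otimes f)=\sum\xi(f_{(1)})\,v\otimes f_{(2)}$ on $V\otimes F$. These operators commute, because $F$ is cocommutative. Call a subspace of $V\otimes F$ \emph{stable} if all of them preserve it. Consider the automorphism
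\[\tau(u\otimes v\otimes f)=\sum f_{(1)}u\otimes v\otimes f_{(2)}\]
of $U\otimes(V\otimes F)$. For dual bases $(f_i)$ of $F$ and $(\xi_i)$ of $F^*$ we have
\[\tau=\sum_i f_i\otimes\hat\xi_i,\qquad\tau^{-1}=\sum_i S(f_i)\otimes\hat\xi_i.\]
Hence $\tau$ commutes with every $\id\otimes\hat\xi$, and $\tau(U\otimes L)=U\otimes L$ for every stable $L$.

Put $Y=E\otimes F$. Every $\id\otimes\hat\xi$ preserves $Y$, and therefore also $\tau Y$. By Lemma~\ref{lem:density}(a), both $Y_t$ and $(\tau Y)_t$ are stable. On the other hand, for finite stable $L$ we have $\tau(Y[L])=(\tau Y)[L]$, so $\phi_Y$ and $\phi_{\tau Y}$ agree on stable subspaces. Each of $Y_t$ and $(\tau Y)_t$ thus maximizes both functions, and
\[Y_t=(\tau Y)_t.\]

For $f\in F$, define $\iota\colon V\to V\otimes F$ by $\iota(v)=v\otimes f$, and let $\alpha\colon V\otimes F\to V$ be the action map. Then $(\id\otimes\iota)E\le Y$, while $(\id\otimes\alpha)\tau Y=FE$ by the definition of the diagonal action. Two more applications of Lemma~\ref{lem:density}(a) give
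\[fE_t=\alpha\iota(E_t)\le\alpha(Y_t)=\alpha\bigl((\tau Y)_t\bigr)\le(FE)_t.\qedhere\]
\end{proof}

By the fundamental theorem of coalgebras, amenability of an $\HH$-module need only be tested on finite subcoalgebras $F\le\HH$ containing $1$. In the next two statements $F$ is such a subcoalgebra.

\begin{cor}[Extraction]\label{cor:extract}
If $E\le U\otimes V$ is $(F,\epsilon)$-F\o lner, then so is $E_t\le V$ for some $t>0$. In particular, amenability of $U\otimes V$ implies amenability of $V$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:density}(b),
\[\int_0^\infty\dim(FE)_t\,dt<(1+\epsilon)\int_0^\infty\dim E_t\,dt.\]
So for some $t$ we have $\dim FE_t\le\dim(FE)_t<(1+\epsilon)\dim E_t$.
\end{proof}

\begin{cor}[Rounding]\label{cor:round}
Let $Q$ be a cocommutative $\HH$-module coalgebra, and let $E\le Q$ be $(F,\epsilon)$-F\o lner. Then $Q$ has an $(F,\epsilon)$-F\o lner subcoalgebra $C$, which lies in every subcoalgebra containing $E$.
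\end{cor}
\begin{proof}
The coproduct is injective and $\HH$-linear, so $Z=\Delta(E)\le Q\otimes Q$ is $(F,\epsilon)$-F\o lner, and hence so is some $C=Z_t$. If a subcoalgebra $W$ contains $E$, then $Z\le Q\otimes W$, so $C\le W$.

Let $\xi\in Q^*$ and $\beta=(\xi\otimes\id)\Delta\colon Q\to Q$. Coassociativity and cocommutativity give $(\beta\otimes\id)\Delta=(\id\otimes\beta)\Delta$. Now take the Hopf algebra $\Bbbk[x]$, with $x$ primitive, and let $x$ act by $-\beta$ on the first factor of $Q\otimes Q$ and by $\beta$ on the second. Then $xZ=0$, so Lemma~\ref{lem:transfer} for the subcoalgebra $\Bbbk+\Bbbk x$ gives $\beta(C)\le C$. As $\xi$ was arbitrary, $\Delta(C)\le Q\otimes C$. By cocommutativity, $\Delta(C)\le(Q\otimes C)\cap(C\otimes Q)=C\otimes C$.
\end{proof}

\section{Amenability versus extensive amenability}
Any finite subspace of $M\wr\A$ lies in a subcoalgebra $T\smashp F$, where $T\le\Sym(M)$ and $F\le\A$ are finite subcoalgebras containing $1$. Whenever we fix $T\smashp F$ below, it is of this form. An $\A$-linear map $N\to P$ induces a Hopf morphism $N\wr\A\to P\wr\A$, along which we pull back modules. If $N\to P$ is onto, pulling back neither creates nor destroys amenability.

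\begin{thm}\label{thm:amen}
If $M\ne0$ is extensively amenable, then $M$ is amenable.
\end{thm}
\begin{proof}
Fix $0\ne m\in M$, a finite $F\le\A$ containing $1$, and $0<\epsilon<1$. Choose a finite $E\le\Sym(M)$ such that $FE$ and $E+mE$ both have dimension less than $(1+\epsilon)\dim E$.

Let $d\colon\Sym(M)\to\Sym(M)\otimes M$ be the derivation with $d(v)=1\otimes v$ for $v\in M$. It is $\A$-linear, by cocommutativity. Put $K=E\cap\ker d$. For $u\in K$ we have $d(mu)=u\otimes m$, so $K\cap mK=0$. Hence $2\dim K\le\dim(E+mE)$, which gives $\dim dE>\frac{1-\epsilon}2\dim E$. Since $d$ maps $FE/E$ onto $F(dE)/dE$,
\[\dim F(dE)-\dim dE<\epsilon\dim E<\frac{2\epsilon}{1-\epsilon}\dim dE.\]
So the $\A$-module $\Sym(M)\otimes M$ is amenable, and Corollary~\ref{cor:extract} applies.
\end{proof}

\begin{thm}\label{thm:all}
If $\A$ is amenable, then any $\A$-module $M$ is extensively amenable.
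\end{thm}
\begin{proof}
Let $M\wr\A$ act on $\A$ through $M\wr\A\to0\wr\A=\A$. By Corollary~\ref{cor:extract}, it is enough to show that the $M\wr\A$-module $\A\otimes\Sym(M)$ is amenable. The map $\Psi(b\otimes s)=\sum b_{(1)}\otimes b_{(2)}s$ is a linear automorphism of this space, with inverse $b\otimes s\mapsto\sum b_{(1)}\otimes S(b_{(2)})s$. For $a,c\in\A$ and $r,e\in\Sym(M)$, writing $b=ac$, we have
\begin{equation}\label{eq:psi}
(r\smashp a)\Psi(c\otimes e)=\sum b_{(1)}\otimes r\,(b_{(2)}e)
=\Psi\Bigl(\sum b_{(1)}\otimes\bigl(S(b_{(2)})r\bigr)e\Bigr),
\end{equation}
where the second equality uses cocommutativity.

Fix $T\smashp F$ and $\epsilon>0$. Corollary~\ref{cor:round} provides an $(F,\epsilon)$-F\o lner subcoalgebra $C\le\A$. Then $FC$ is a finite subcoalgebra too. Let $T'$ be the span of the $S(b)r$ with $b\in FC$ and $r\in T$. By~\eqref{eq:psi}, for all $E\le\Sym(M)$,
\[(T\smashp F)\,\Psi(C\otimes E)\le\Psi(FC\otimes T'E).\]
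Choose $k$ and a finite $W\le M$ with $T'\le\Sym^{\le k}(W)$, and take $E=\Sym^{\le n}(W)$. Since $\dim E$ is a polynomial in $n$ and $T'E\le\Sym^{\le n+k}(W)$, we have $\dim T'E<(1+\epsilon)\dim E$ for large $n$. Then $T\smashp F$ expands $\Psi(C\otimes E)$ by a factor less than $(1+\epsilon)^2$.
\end{proof}

\section{Exact sequences}

\begin{thm}\label{thm:exact}
Let $0\to M\to N\to P\to0$ be a short exact sequence of $\A$-modules. Then extensive amenability of $N$ is equivalent to that of both $M$ and $P$.
\end{thm}
\begin{proof}
Let $q\colon\Sym(N)\to\Sym(P)$ be the induced map. It is a morphism of $N\wr\A$-module coalgebras.

\smallskip\noindent\emph{From $N$ to $P$.}
The map $(\id\otimes q)\Delta\colon\Sym(N)\to\Sym(N)\otimes\Sym(P)$ is $N\wr\A$-linear, and has the left inverse $\id\otimes\varepsilon$. Its target is therefore amenable, and so is $\Sym(P)$ by Corollary~\ref{cor:extract}.

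\smallskip\noindent\emph{From $N$ to $M$.}
The $M\wr\A$-submodules $R_n=\Sym(M)\Sym^{\le n}(N)$, with $R_{-1}=0$, form an increasing exhaustive filtration of $\Sym(N)$. A finite $E\le\Sym(N)$ and its space of leading terms $\gr E=\bigoplus_n(E\cap R_n)/(E\cap R_{n-1})$ have the same dimension, and $H\gr E\le\gr(HE)$ for every finite $H\le M\wr\A$. Hence $\bigoplus_nR_n/R_{n-1}$ is an amenable $M\wr\A$-module.

Now $q(r)\otimes s\mapsto rs$, for $r\in\Sym^n(N)$ and $s\in\Sym(M)$, defines a bijection $\Sym^n(P)\otimes\Sym(M)\to R_n/R_{n-1}$, as one sees by extending a basis of $M$ to a basis of $N$. It commutes with $\A$, and also with $M$, which acts by zero on $\Sym(P)$. So $\Sym(P)\otimes\Sym(M)$ is amenable over $M\wr\A$, and Corollary~\ref{cor:extract} applies again.

\smallskip\noindent\emph{From $M$ and $P$ to $N$.}
Split the sequence as a sequence of vector spaces. The section $P\to N$ and the retraction $N\to M$ extend to bialgebra maps $\sigma\colon\Sym(P)\to\Sym(N)$ and $\pi\colon\Sym(N)\to\Sym(M)$. For $r\in\Sym(N)$ we have
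\begin{equation}\label{eq:split}
r=\sum\pi(r_{(1)})\,\sigma q(r_{(2)}),
\end{equation}
because both sides are algebra maps in $r$ and they agree on $N$.

Fix $H=T\smashp F\le N\wr\A$ and $\epsilon>0$. Corollary~\ref{cor:round} provides an $(H,\epsilon)$-F\o lner subcoalgebra $C\le\Sym(P)$. Let $T'=\Bbbk+\pi(H\sigma(C))$, a finite subspace of $\Sym(M)$. For $h\in H$ and $c\in C$, equation~\eqref{eq:split} gives
\[h\,\sigma(c)=\sum\pi\bigl(h_{(1)}\sigma(c_{(1)})\bigr)\,\sigma(h_{(2)}c_{(2)})\in T'\sigma(HC).\]
Choose a $(T'\smashp F,\epsilon)$-F\o lner space $E\le\Sym(M)$. From the identity $(r\smashp a)(se)=\sum\bigl((r\smashp a_{(1)})s\bigr)(a_{(2)}e)$ we get
\[H\bigl(\sigma(C)E\bigr)\le\bigl(H\sigma(C)\bigr)(FE)\le\sigma(HC)\cdot(T'\smashp F)E.\]
The right-hand side has dimension less than $(1+\epsilon)^2\dim C\dim E$. Since multiplication $\sigma(\Sym(P))\otimes\Sym(M)\to\Sym(N)$ is bijective, $\sigma(C)E$ has dimension $\dim C\dim E$. So $\Sym(N)$ is amenable.
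\end{proof}

\section{Permutation modules}\label{sec:groups}
Let $X$ be a $G$-set and $\Pf(X)$ the set of its finite subsets. By \cite[Definition~1.1]{JMMS}, extensive amenability of $X$ asks for a $G$-invariant mean on $\Pf(X)$ for which $\{B:B\supseteq Y\}$ has full mass, whatever the finite $Y\subseteq X$. Write $\|\cdot\|$ for the $\ell^1$-norm. An equivalent condition is that, for all finite $Y\subseteq X$ and $\Sigma\subseteq G$ and all $\epsilon>0$, some finitely supported probability measure $\mu$ on $\Pf(X)$ satisfies
\begin{equation}\label{eq:reiter}
\|g\mu-\mu\|<\epsilon\quad(g\in\Sigma),\qquad\mu\{B:B\supseteq Y\}>1-\epsilon.
\end{equation}
This is Day's argument~\cite{Day}. A weak-$*$ cluster point of such measures is a mean of the required kind. Conversely, such a mean is a weak-$*$ limit of finitely supported probability measures $\mu_i$. Then $(g\mu_i-\mu_i)_{g\in\Sigma}\to0$ weakly in $\ell^1(\Pf(X))^\Sigma$, and by Mazur's lemma a convex combination of a tail of the net satisfies~\eqref{eq:reiter}.

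\begin{thm}\label{thm:group}
A $G$-set $X$ is extensively amenable precisely when the $\Bbbk[G]$-module $\Bbbk[X]$ is.
\end{thm}
\begin{proof}
The monoid $\Lambda$ of monomials in $X$ is a basis of $\Sym(\Bbbk[X])$. The elements $\lambda\smashp g$, with $\lambda\in\Lambda$ and $g\in G$, form a basis of $\Bbbk[X]\wr\Bbbk[G]$ and act on $\Lambda$ by injections.

Assume that $X$ is extensively amenable, and fix a finite set $H$ of such basis elements $\lambda\smashp g$. Let $Y$ and $\Sigma$ consist of the variables and the group elements occurring in $H$, let $k$ bound the degrees of the $\lambda$, and take $\mu$ as in~\eqref{eq:reiter}. For $B\in\Pf(X)$, let $\nu_B$ be the uniform probability measure on the monomials in $B$ with all exponents less than $n$. Then $g\nu_B=\nu_{gB}$, and $\|x\nu_B-\nu_B\|=2/n$ for $x\in B$. So $\nu=\sum_B\mu(B)\nu_B$ satisfies
\[\|h\nu-\nu\|\le\|g\nu-\nu\|+\|\lambda\nu-\nu\|\le3\epsilon+2k/n\qquad(h=\lambda\smashp g\in H).\]
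Given $\delta>0$, we can thus arrange that $\sum_{h\in H}\|h\nu-\nu\|<\delta$. As in~\cite{Namioka}, the level sets $A_s=\{\nu>s\}$ satisfy
\[\int_0^\infty|A_s|\,ds=1,\qquad\int_0^\infty|hA_s\triangle A_s|\,ds=\|h\nu-\nu\|.\]
Hence $\sum_{h\in H}|hA_s\triangle A_s|<\delta|A_s|$ for some $s>0$, and the span of $A_s$ is $(\Bbbk+\Bbbk H,\delta)$-F\o lner.

Assume now that $\Bbbk[X]$ is extensively amenable, and fix $Y$, $\Sigma$ and $\epsilon$. Embed $\Bbbk[\Lambda]$ in the Laurent polynomial ring $Q=\Bbbk[\Z^{(X)}]$, and give $Q$ the coproduct in which the monomials are \emph{group-like}. Then $Q$ is a module coalgebra over the group ring of $\Z^{(X)}\rtimes G$, in which $\{1\}\cup Y\cup\Sigma$ spans a subcoalgebra $F$. By hypothesis, the subcoalgebra $\Bbbk[\Lambda]\le Q$ contains an $(F,\epsilon)$-F\o lner space. By Corollary~\ref{cor:round} it contains an $(F,\epsilon)$-F\o lner subcoalgebra. Applying the operators $(\xi\otimes\id)\Delta$ for coordinate functionals $\xi$ shows that this subcoalgebra is spanned by a finite set $A\subseteq\Lambda$. Therefore
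\[|A\setminus hA|=|hA\setminus A|<\epsilon|A|\qquad(h\in Y\cup\Sigma).\]
Let $\mu$ be the law of the set of variables occurring in a uniformly random element of $A$. Then $\|g\mu-\mu\|<2\epsilon$ for $g\in\Sigma$. Every monomial in $xA$ involves $x$, so $\mu\{B:B\supseteq Y\}\ge1-|Y|\epsilon$. As $\epsilon$ is arbitrary, this gives~\eqref{eq:reiter}.
\end{proof}

\end{document}
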